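# Acute sets: a fixed angular margin and a constant-factor gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two open problems on the Danzer–Grünbaum acute angles problem. First, for every $\delta>0$ there is $\varepsilon>0$ such that, for all large $d$, some $(2-\delta)^d$ points of $\mathbb R^d$ determine only angles smaller than $\pi/2-\varepsilon$. This answers the question of Kupavskii and Zakharov. The base $2$ is optimal, and the best previous base was $\sqrt2$. Second, there is an absolute constant $c_0<1$ such that every acute set in $\mathbb R^d$, $d\ge2$, has at most $c_02^d$ points. This answers a question of Gerencsér and Harangi. It follows from a dimension-free stability theorem: a non-obtuse set with nearly $2^d$ points is, apart from a small fraction of its points, an exact right prism.

## 1. Introduction

A finite set $X\subset\mathbb R^d$ is *non-obtuse* if $\langle y-x,z-x\rangle\ge0$ for all $x,y,z\in X$. It is *acute* if the inequality is strict whenever $x\notin\{y,z\}$. Danzer and Grünbaum [1] proved Erdős's conjecture that a non-obtuse set has at most $2^d$ points, and they asked for the maximum size $f(d)$ of an acute set. After work of Erdős and Füredi [2], Harangi [6] and Zakharov [10], Gerencsér and Harangi [4] proved $f(d)\ge2^{d-1}+1$. We address two questions left open by this result.

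### Does the rate $2$ survive a fixed margin?

The largest angles in the construction of [4] tend to $\pi/2$ extremely fast as $d$ grows. Let $f(d,\alpha)$ be the largest number of points in $\mathbb R^d$ with all angles less than $\alpha$, and put
$$F(\alpha)=\limsup_{d\to\infty}f(d,\alpha)^{1/d}.$$
Kupavskii and Zakharov [7] proved that $F(\pi/2-\varepsilon)\le2-\varepsilon^2$ for small $\varepsilon>0$, confirming a conjecture from [2]. They also proved
$$\sqrt2\le\lim_{\alpha\uparrow\pi/2}F(\alpha)\le2,$$
and asked whether the limit equals $2$. We show that it does.

**Theorem 1.** *Let $k\ge100$ and $d\ge k^2$ be integers, and put $\varepsilon_k=(8k)^{-2^{k+3}}$. There is a set $X\subset[0,1]^d$ with $|X|\ge2^{(1-8\ln k/k)d}$ such that*
$$\langle y-x,z-x\rangle\ge\varepsilon_kd\qquad\text{for all }x,y,z\in X\text{ with }x\notin\{y,z\}.$$

Distances in $[0,1]^d$ are at most $\sqrt d$, so every angle of $X$ is at most $\arccos\varepsilon_k<\pi/2-\varepsilon_k$. Hence
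$$\lim_{\alpha\uparrow\pi/2}F(\alpha)=2.$$
Quantitatively, taking the largest $k$ with $\varepsilon_k\ge\varepsilon$ gives
$$F(\pi/2-\varepsilon)\ge2-O\!\left(\frac{\ln\ln\ln(1/\varepsilon)}{\ln\ln(1/\varepsilon)}\right).$$
Section 3 gives consequences for bounded grids and for uniformly convex norms.

### Does forbidding right angles cost a constant factor?

For more than sixty years, the best general upper bound was $f(d)\le2^d-1$. Gerencsér and Harangi [5] recently proved
$$f(d)\le2^d\Bigl(1-\frac{c}{d\log(d+1)}\Bigr),$$
and left open whether $f(d)\le c_02^d$ for an absolute constant $c_0<1$. We prove this in a structural form.

A *right prism* is a set $Y\cup(Y+v)$, where $v\ne0$ and $Y$ lies in a hyperplane orthogonal to $v$.

**Theorem 2.** *Let $d\ge2$ and $L\ge1000$ be integers. Every non-obtuse set $X\subset\mathbb R^d$ with $|X|\ge(1-L^{-40})2^d$ contains a right prism with at least $(1-110L^{-2})|X|$ points. In particular, $X$ contains the vertices of a rectangle. Consequently,*
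$$f(d)<(1-10^{-120})\,2^d\qquad\text{for all }d\ge2.$$

We have not optimized the constants. The two proofs are independent, and notation is local to each.

## 2. Proof of Theorem 1

The constructions in [2, 6, 7] select a code in a Cartesian power of a small acute set. Such a code cannot beat the base $\sqrt2$. Indeed, if $y$ agrees with $x$ on one half of the factors and $z$ agrees with $x$ on the other half, then the angle at $x$ is right. So each point must be determined by one of its two halves.

We instead apply the perturbation of [4] to many *overlapping* blocks of coordinates, spending one extra dimension per block. To leading order, the effects of the blocks add, and no block can make a right angle obtuse. We then choose a code in which every right angle is improved by a third of the blocks.

### 2.1. One block

The following is a linearized form of the construction in [4]. Put
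$$\rho=\frac1{8k},\qquad\gamma=\rho^{2^{k+1}}.$$
Fix a bijection $b:\{0,1\}^k\to\{\rho^j:0\le j<2^k\}$, and define
$$a(x)=\frac{b(x)^2}{2k},\qquad p(x)=a(x)(\mathbf 1-2x)\in\mathbb R^k,$$
where $\mathbf 1$ is the all-ones vector. For $x,y,z\in\{0,1\}^k$, let
$$G(x,y,z)=\langle y-x,p(z)-p(x)\rangle+\langle z-x,p(y)-p(x)\rangle+(b(y)-b(x))(b(z)-b(x)).$$

**Lemma 3.** *Let $A=\{i:y_i\ne x_i\}$ and $B=\{i:z_i\ne x_i\}$.*

1. *Always $|G(x,y,z)|\le3$.*
2. *If $A$ or $B$ is empty, then $G(x,y,z)=0$.*
3. *If $A$ and $B$ are disjoint and nonempty, then $G(x,y,z)\ge\gamma$.*

*Proof.* Every coordinate of $p$ has absolute value at most $1/(2k)$, so each of the three terms of $G$ has absolute value at most $1$. All three terms vanish if $y=x$ or $z=x$. This proves (1) and (2).

In case (3), the points $x,y,z$ are distinct. For $i\in A$ we have $y_i-x_i=1-2x_i=1-2z_i$, and the symmetric statement holds for $i\in B$. Thus
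$$G=|A|\bigl(a(z)-a(x)\bigr)+|B|\bigl(a(y)-a(x)\bigr)+(b(y)-b(x))(b(z)-b(x)),$$
where $|A|+|B|\le k$. Let $h$ be the largest of $b(x),b(y),b(z)$. The other two values are at most $\rho h$.

If $h=b(x)$, then
$$G\ge-\tfrac12h^2+(1-\rho)^2h^2\ge\tfrac14h^2\ge2\rho h^2.$$
If $h=b(y)$, then
$$G\ge a(y)-ka(x)-\rho h^2\ge\bigl(4\rho-\tfrac12\rho^2-\rho\bigr)h^2\ge2\rho h^2.$$
The case $h=b(z)$ is symmetric. Since $h\ge\rho^{2^k-1}$, we obtain $G\ge\gamma$. ∎

### 2.2. The blocks and the code

Put
$$D=\lceil3\ln k\rceil,\qquad q=\Bigl\lfloor\frac d{k+D}\Bigr\rfloor,\qquad n=kq,\qquad m=Dq.$$
Then $n+m\le d$. Since $3\le D\le0.15k$ and $d\ge k^2$, we also have $n\ge d/2$. We take the blocks from random partitions, as in Gallager's low-density codes [3].

**Lemma 4.** *There are $k$-element blocks $S_1,\dots,S_m\subset[n]$ and a set $\mathcal C\subset\{0,1\}^n$ with the following properties:*

- *each element of $[n]$ lies in exactly $D$ blocks;*
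- *any two distinct words of $\mathcal C$ have different restrictions to more than $2m/3$ blocks;*
- *$|\mathcal C|\ge2^{(1-8\ln k/k)d}$.*

*Proof.* Take $D$ independent, uniformly random ordered partitions of $[n]$ into $q$ blocks of size $k$. Call $A\subset[n]$ *bad* if it is disjoint from at least $m/3$ of the $m$ resulting blocks.

The union of $r$ specified blocks of one partition is a uniformly random set of size $rk$. It misses a fixed set $A$ with probability at most $(1-|A|/n)^{rk}$. By independence of the partitions, a specified collection of at least $m/3$ blocks misses $A$ with probability at most
$$\exp\Bigl(-\frac{|A|km}{3n}\Bigr)=e^{-|A|D/3}\le k^{-|A|}.$$
The expected number of bad sets is therefore at most
$$2^m\sum_{A\subset[n]}k^{-|A|}=2^m(1+1/k)^n\le2^me^q.$$
Fix partitions with at most this many bad sets.

Choose words greedily. After choosing a word, discard every word whose set of disagreements with it is bad, including the word itself. This gives a code $\mathcal C$ with the second property and with $|\mathcal C|\ge2^{n-m}e^{-q}$. Finally,
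$$\log_2|\mathcal C|\ge(k-D-2)q\ge d\,\frac{k-D-2}{k+D}-k\ge d\Bigl(1-\frac{2D+3}k\Bigr),$$
and $2D+3\le6\ln k+5\le8\ln k$. ∎

### 2.3. Superposition

Identify each block $S_j$ with $[k]$. For $x\in\{0,1\}^n$, put $b_j(x)=b(x|_{S_j})$. Let $p_j(x)\in\mathbb R^n$ equal $p(x|_{S_j})$ on $S_j$ and zero elsewhere, and let $\bar p=\sum_jp_j$. With $t=\gamma/(2k)$, define
$$\Phi(x)=\bigl(x+t\bar p(x),\ \sqrt t\,b_1(x),\dots,\sqrt t\,b_m(x)\bigr).$$
The $i$th coordinate of $\bar p(x)$ has the sign of $1-2x_i$ and absolute value at most $D/(2k)\le1/2$. Hence $\Phi(x)\in[0,1]^{n+m}$. We append zeros to regard it as a point of $[0,1]^d$.

Let $x,y,z\in\mathcal C$ with $x\notin\{y,z\}$. Let $A$ and $B$ be the sets of coordinates where $y$ and $z$, respectively, differ from $x$. Write $G_j=G(x|_{S_j},y|_{S_j},z|_{S_j})$. Expanding gives the exact identity
$$\langle\Phi(y)-\Phi(x),\Phi(z)-\Phi(x)\rangle=|A\cap B|+t\sum_{j=1}^mG_j+t^2\langle\bar p(y)-\bar p(x),\bar p(z)-\bar p(x)\rangle.$$
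The last term is at least $-t^2n$.

To bound the middle term, we use Lemma 3. At most $D|A\cap B|$ blocks meet $A\cap B$, and each of these has $G_j\ge-3$. Every other block has $G_j\ge0$, and has $G_j\ge\gamma$ if it meets both $A$ and $B$. By Lemma 4, at least $m/3\ge q$ blocks meet both $A$ and $B$. Therefore
$$\sum_jG_j\ge\gamma q-(3+\gamma)D|A\cap B|\ge\gamma q-4D|A\cap B|.$$
Since $4Dt\le1$ and $t\gamma q=2t^2n$, it follows that
$$\langle\Phi(y)-\Phi(x),\Phi(z)-\Phi(x)\rangle\ge t^2n\ge\frac{\gamma^2}{8k^2}\,d\ge\varepsilon_kd.$$
The case $y=z$ shows that $\Phi$ is injective on $\mathcal C$. Thus $X=\Phi(\mathcal C)$ proves Theorem 1. ∎

## 3. Two consequences of Theorem 1

**Corollary 5.** *For every $\delta\in(0,1)$ there are an integer $M$ and a constant $c>0$ such that the following hold for all sufficiently large $d$.*

1. *The grid $\{0,1,\dots,M\}^d$ contains an acute set of at least $(2-\delta)^d$ points.*
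2. *Some $d$-dimensional normed space contains at least $(2-\delta)^d$ points at pairwise distance exactly $1$, and satisfies*
$$\Bigl\|\frac{w+w'}2\Bigr\|\le1-c\|w-w'\|^2\qquad\text{whenever }\|w\|,\|w'\|\le1.$$

Thus neither the grid size nor the modulus of convexity needs to depend on the dimension.

*Proof.* Take $X$ from Theorem 1, with $k$ large in terms of $\delta$, and write $\varepsilon=\varepsilon_k$.

(1) Round every coordinate down to a multiple of $1/M$. Each inner product $\langle y-x,z-x\rangle$ changes by at most $2d/M$. For $M>2/\varepsilon$, the rounded points are distinct and form an acute set. Now dilate by $M$.

(2) Let $V$ be the set of nonzero differences of points of $X$. For distinct elements $v=x-y$ and $v'=x'-y'$ of $V$,
$$\langle v,v-v'\rangle=\langle x-y,x-x'\rangle+\langle y-x,y-y'\rangle\ge\varepsilon d\ge\tfrac\varepsilon4|v-v'|^2.$$
So $V$ lies in the Euclidean ball
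$$B_v=\{w:\langle v,v-w\rangle\ge\tfrac\varepsilon4|v-w|^2\},$$
which has $v$ on its boundary. This ball has radius $2|v|/\varepsilon\le R:=2\sqrt d/\varepsilon$. It contains every $w$ with $|w|\le|v|/4$, and hence the ball of radius $r:=\sqrt{\varepsilon d}/4$ about the origin.

The symmetric convex body $K=\bigcap_{v\in V}B_v$ is therefore the unit ball of a norm in which every $v\in V$ has length $1$. It lies between the balls of radii $r$ and $R$ about the origin. For $w,w'\in K$, each $B_v$ contains the Euclidean ball of radius $|w-w'|^2/(8R)$ about $(w+w')/2$. This gives the required inequality with $c=r^2/(8R^2)=\varepsilon^3/512$. ∎

## 4. Proof of Theorem 2

We start from the Danzer–Grünbaum packing. From [5] we take the use of the covariance norm and the strategy of forcing a well-spread set into a thin slab. Lemmas 6 and 7 below are variants of Lemmas 5.2 and 2.1 of that paper.

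The argument in [5] uses approximate central symmetry, which is obtained with dimension-dependent losses. We use approximate invariance under a translation instead. We shift the packing slightly in a suitably distributed random direction, and match each tile with the tile it enters. The main step, Proposition 8, shows with no dimension-dependent loss that this produces nearly equal difference vectors.

### 4.1. Setup

Write $N=|X|=(1-\delta)2^d$, so that $0\le\delta\le L^{-40}$ by [1]. Since $N>2^{d-1}$, the same theorem shows that $P=\operatorname{conv}X$ is full-dimensional. Translate and dilate so that $P$ has centroid $0$ and volume $1$. Write $P^\circ$ for its interior.

For distinct $x,y\in X$ and $v=y-x$, non-obtuseness gives
$$\langle v,x\rangle\le\langle v,z\rangle\le\langle v,y\rangle\qquad(z\in P),\tag{1}$$
with strict inequalities for $z\in P^\circ$. In particular, $\langle v,u-u'\rangle<|v|^2$ for $u,u'\in P^\circ$. Hence
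$$(X-X)\cap(P^\circ-P^\circ)=\{0\}.\tag{2}$$
The tiles $x+P^\circ$, $x\in X$, are thus disjoint. The set $S=X+P$ covers all of $2P$ except for volume $\delta2^d$.

Let $U$ be uniform in $P$, with covariance matrix $\Sigma$. Alongside the Euclidean norm $|\cdot|$, we use the dual pair of norms
$$\|v\|^2=\langle\Sigma^{-1}v,v\rangle,\qquad\|a\|_*^2=\langle\Sigma a,a\rangle=\operatorname{Var}\langle a,U\rangle.$$
They satisfy $|\langle a,v\rangle|\le\|a\|_*\|v\|$. A standard deviation is at most half the range, so (1) gives
$$\|v\|_*\le\tfrac12|v|^2\qquad(v\in X-X).\tag{3}$$

We use two standard facts.

- By the Brunn–Minkowski inequality [9], the volumes of parallel sections of a convex body form a log-concave function. In particular, $\operatorname{vol}(P\cap(P-sg))$ and $\operatorname{vol}(P+sK)$ are log-concave in $s\ge0$, for any vector $g$ and any compact convex set $K$.
- A log-concave probability density on $\mathbb R$ with variance $1$ is bounded by $1$ [8, Lemma 5.5].

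**Lemma 6 (spread).** *Let $\|a\|_*=1$.*

1. *At most $27N/L^2$ points $x\in X$ satisfy $|\langle a,x\rangle|>L$.*
2. *If, for some $c\in\mathbb R$, at least $(1-\beta)N$ points $x\in X$ satisfy $|\langle a,x\rangle-c|\le\sigma$, then $\beta+\sigma+\delta\ge1/8$.*

*Proof.* Let $x$ be uniform in $X$ and independent of $U$. Put $A=\langle a,x\rangle$ and $\xi=\langle a,U\rangle$. The variable $\xi$ has mean $0$, variance $1$ and a log-concave density. The point $x+U$ is uniform in $S$. Hence the law of $A+\xi$ is at most twice the law of $2\xi$, and is within total variation distance $\delta$ of it.

Part (1) follows from Chebyshev's inequality:
$$\Pr(|A|>L)\le\Pr(|\xi|>L/3)+\Pr(|A+\xi|>2L/3)\le27/L^2.$$

For (2), let $H(r)=\sup_h\Pr(|\xi-h|\le r)$. Then $H(2)\ge3/4$, while the density bound gives $H(1/8)\le1/4$. So some $r\in\{1/4,1/2,1,2\}$ satisfies $H(r)-H(r/2)\ge1/8$. On the other hand,
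$$H(r)-\beta\le\sup_h\Pr(|A+\xi-h|\le r+\sigma)\le H\Bigl(\frac{r+\sigma}2\Bigr)+\delta\le H(r/2)+\sigma+\delta.\qquad∎$$

**Lemma 7 (nearly equal differences).** *Let $(x_i,y_i)$ be a nonempty finite family of pairs of distinct points of $X$, and put $v_i=y_i-x_i$. Suppose that $\|v_i-v_j\|\le\eta$ for all $i,j$. Then one of the following holds.*

1. *All $v_i$ equal one vector $v$, and the points $x_i$ lie in a hyperplane orthogonal to $v$.*
2. *All the points $x_i,y_i$ lie in a slab $\{z:|\langle a,z\rangle-c|\le2\eta\}$ with $\|a\|_*=1$.*

*Proof.* Let $\Delta=\max_{i,j}|v_i-v_j|$. By (1), the numbers
$$\alpha_{ij}=\langle v_i,x_j-x_i\rangle,\qquad\beta_{ij}=\langle v_i,y_i-y_j\rangle$$
are nonnegative. They satisfy
$$\alpha_{ij}+\beta_{ij}=\langle v_i,v_i-v_j\rangle,\qquad\alpha_{ij}+\beta_{ij}+\alpha_{ji}+\beta_{ji}=|v_i-v_j|^2.$$
Thus both $\alpha_{ij}$ and $\langle v_i,v_i-v_j\rangle$ lie in $[0,\Delta^2]$. If $\Delta=0$, the first alternative holds.

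Otherwise, relabel so that $w=v_1-v_2$ has $|w|=\Delta$. Put $c'=\langle v_1,x_1\rangle-\langle v_2,x_2\rangle$. For every $j$, both
$$\langle w,x_j\rangle-c'=\alpha_{1j}-\alpha_{2j}\qquad\text{and}\qquad\langle w,v_j\rangle=\langle v_j,v_j-v_2\rangle-\langle v_j,v_j-v_1\rangle$$
have absolute value at most $\Delta^2$. So every endpoint $z\in\{x_j,y_j\}$ satisfies
$$|\langle w,z\rangle-c'|\le2\Delta^2\le2\|w\|_*\|w\|\le2\eta\|w\|_*.$$
Dividing by $\|w\|_*$ gives the second alternative. ∎

The rest of the work is to find a family to which Lemma 7 applies.

**Proposition 8.** *There are at least $(\frac12-55L^{-2})N$ pairs $(x_i,y_i)$ of points of $X$, with all endpoints distinct, whose differences $v_i=y_i-x_i$ satisfy $\|v_i-v_j\|\le40/L$ for all $i,j$.*

*Proof of Theorem 2 from Proposition 8.* Apply Lemma 7 with $\eta=40/L$. Its second alternative contradicts Lemma 6(2), because
$$110L^{-2}+80L^{-1}+\delta<1/8.$$
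So the endpoints form a right prism with at least $(1-110L^{-2})N$ points. Since $N\ge4$, there are at least two pairs, and any two pairs form a rectangle. Taking $L=1000$ gives the bound on $f(d)$. ∎

### 4.2. Proof of Proposition 8

Put $\rho=L^{-4}$ and $t=\rho^5$, so that $\delta\le t^2$.

**Step 1: a random direction.** Let $dS$ denote surface measure on $\partial P$. Let $n(p)$ be the Euclidean outer unit normal, which is defined for almost every $p\in\partial P$. For $g\ne0$, define
$$b(g)=\int_{\partial P}\langle n(p),g\rangle_+\,dS(p)=|g|\operatorname{vol}_{d-1}(P|g^\perp),$$
where $P|E$ denotes the orthogonal projection of $P$ onto $E$.

Let $\mu$ be the centered Gaussian measure with covariance $\kappa^2\Sigma^{-1}$, where $\kappa>0$ is chosen so that $\int b\,d\mu=1$. The reason for using the inverse covariance is that, for $g\sim\mu$,
$$\langle v,g\rangle\text{ is a centered Gaussian with standard deviation }\kappa\|v\|.\tag{4}$$
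A centered Gaussian variable $Z$ satisfies $(\mathbb EZ_+^2)^{1/2}=\sqrt\pi\,\mathbb EZ_+$. Minkowski's integral inequality therefore gives
$$\int b^2\,d\mu\le\pi.\tag{5}$$

Let $C_g(s)=\operatorname{vol}(P\cap(P-sg))$. Integrating along lines parallel to $g$ gives
$$C_g(s)=\int_{P|g^\perp}(\ell(z)-s|g|)_+\,dz,$$
where $\ell(z)$ is the length of the chord of $P$ over $z$. Hence $C_g(0)=1$, $C_g'(0+)=-b(g)$ and $C_g(s)\ge1-sb(g)$. Log-concavity gives $C_g(s)\le e^{-sb(g)}$. Consequently,
$$C_g(t/2)-C_g(t)\ge\tfrac12tb(g)-\tfrac12t^2b(g)^2.\tag{6}$$

**Step 2: about half of the points have a partner.** Choose $(p,g)$ according to the probability measure
$$\langle n(p),g\rangle_+\,dS(p)\,d\mu(g).$$
Independently, choose $s$ uniformly in $[0,t)$ and $x$ uniformly in $X$. Put $u=p-sg$. Then $u+tg=p+(t-s)g\notin P$.

Let $\mathcal M$ be the event that $u\in P^\circ$ and
$$x+u+tg=y+u'\qquad\text{for some }y\in X,\ u'\in P^\circ.\tag{7}$$
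On this event $y$ is unique and differs from $x$. We call it the *partner* of $x$. For fixed $(p,g,s)$, different points have different partners: subtracting two instances of (7) with the same $y$ would contradict (2).

Fix $g$. Up to a null set, each $u\in P$ with $u+tg\notin P$ has a unique representation $u=p-sg$, where $p\in\partial P$, $\langle n(p),g\rangle>0$ and $0\le s<t$. In these coordinates the volume element is $\langle n(p),g\rangle\,dS(p)\,ds$. If instead both $u$ and $u+tg$ lie in $P$, then $x+u+tg\in S$ automatically. It follows that
$$\Pr(\mathcal M)=\frac1{Nt}\int\bigl[\operatorname{vol}(S\cap(S-tg))-NC_g(t)\bigr]\,d\mu(g).$$
The integrand is nonnegative. Since $\operatorname{vol}(2P\setminus S)=\delta2^d$ and $N\le2^d$, it is also at least
$$2^d\bigl(C_g(t/2)-2\delta-C_g(t)\bigr).$$
Using (5) and (6), we obtain
$$\Pr(\mathcal M)\ge\frac12-\frac{\pi t}2-\frac{2\delta}t\ge\frac12-4t.\tag{8}$$

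On $\mathcal M$, put $v=y-x$. For every $z\in P$, (1) and (7) give
$$\langle v,u+tg\rangle=|v|^2+\langle v,u'\rangle>|v|^2+\langle v,x\rangle=\langle v,y\rangle\ge\langle v,z\rangle.$$
Equivalently, $\langle v,z-p\rangle<(t-s)\langle v,g\rangle$. Taking $z=p$ shows that $\langle v,g\rangle>0$. Thus the vector $a=v/\langle v,g\rangle$ satisfies
$$\langle a,g\rangle=1,\qquad\langle a,z-p\rangle\le t\quad\text{for all }z\in P.\tag{9}$$
In other words, $a$ is an approximate normal to $P$ at $p$.

**Step 3: the approximate normal is usually close to the true normal.** Normalize the true normal in the same way, by setting
$$\nu=\frac{n(p)}{\langle n(p),g\rangle}.$$
We claim that
$$\Pr\bigl(\mathcal M\text{ and }\kappa\|a-\nu\|>2\rho\bigr)\le162\rho^2.\tag{10}$$
We prove this by testing $a-\nu$ against a further independent vector $g'\sim\mu$. This reduces the question to planar sections of $P$.

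Fix linearly independent $g,g'$. Let $E$ be their span, and let $J$ be the area of the parallelogram they generate. For $w\in P|E^\perp$, the function
$$\varphi_w(r)=\max\{h:w+rg'+hg\in P\}$$
is concave and piecewise linear on an interval. In the parametrization $p=w+rg'+\varphi_w(r)g$, the measure $\langle n(p),g\rangle_+\,dS(p)$ becomes $J\,dr\,dw$. (When $d=2$, $dw$ is the unit mass at $0$.)

At almost every such point, the vector $g'+\varphi_w'(r)g$ is orthogonal to $n(p)$. Hence
$$\varphi_w'(r)=-\langle\nu,g'\rangle.$$
If $a$ is any vector satisfying (9), then $\lambda=-\langle a,g'\rangle$ satisfies
$$\varphi_w(r')-\varphi_w(r)\le\lambda(r'-r)+t\tag{11}$$
for all $r'$ in the domain of $\varphi_w$.

Partition $[-1/\rho,1/\rho]$ into $4/\rho^2$ intervals of length $\rho/2$. Their preimages under the right derivative of $\varphi_w$ are intervals, because that derivative is monotone. Call a point of one of these preimages *exceptional* if it is within distance $2t/\rho$ of an endpoint of that preimage. For each $w$, the exceptional points have total length at most
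$$\frac4{\rho^2}\cdot\frac{4t}\rho=16\rho^2.$$

Suppose that $|\varphi_w'(r)|\le1/\rho$ and that $r$ is not exceptional. Then the two difference quotients between $r$ and $r'=r\pm2t/\rho$ are within $\rho/2$ of $\varphi_w'(r)$. Applying (11) to both choices of $r'$ gives
$$|\langle a-\nu,g'\rangle|=|\lambda-\varphi_w'(r)|\le\rho.$$
It remains to bound the probabilities of the two excluded cases.

*Exceptional points.* Put $B(g,g')=J\operatorname{vol}_{d-2}(P|E^\perp)$. Adding two segments to $P$, one at a time, gives
$$\operatorname{vol}\bigl(P+[0,\tau]g+[0,\tau]g'\bigr)=1+\tau\bigl(b(g)+b(g')\bigr)+\tau^2B(g,g').$$
This function is log-concave in $\tau\ge0$. The second derivative of its logarithm at $0$ is therefore nonpositive, which means that
$$2B(g,g')\le(b(g)+b(g'))^2.$$
By (5), $\iint B\,d\mu\,d\mu\le\pi+1<5$. Integrating the bound $16\rho^2$ against $J\,dw\,d\mu(g)\,d\mu(g')$ shows that $p$ corresponds to an exceptional point with probability at most $80\rho^2$.

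*Large slopes.* Put
$$R=\frac{\langle n(p),g\rangle}{\kappa\|n(p)\|}=\frac1{\kappa\|\nu\|}.$$
Given $p$, the law of $g$ is proportional to $\langle n(p),g\rangle_+\,d\mu(g)$. By (4), $R$ has density $re^{-r^2/2}$ on $(0,\infty)$, so
$$\Pr(R>r)=e^{-r^2/2}.\tag{12}$$
Also by (4), $\langle\nu,g'\rangle=Z/R$, where $Z$ is a standard Gaussian independent of $R$. Hence
$$\Pr\bigl(|\langle\nu,g'\rangle|>1/\rho\bigr)=\Pr(R<\rho|Z|)\le\tfrac12\rho^2\,\mathbb EZ^2=\tfrac12\rho^2.$$

Together these bounds give
$$\Pr\bigl(\mathcal M\text{ and }|\langle a-\nu,g'\rangle|>\rho\bigr)\le81\rho^2.$$
The event $\mathcal M$ and the vectors $a,\nu$ are determined by $(p,g,s,x)$, which is independent of $g'$. Whenever $\kappa\|a-\nu\|>2\rho$, the conditional probability that $|\langle a-\nu,g'\rangle|>\rho$ is at least $\Pr(|Z|>1/2)>1/2$. This proves (10).

**Step 4: many differences have nearly the same direction.** By (8), (10) and (12), the event
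$$\mathcal M\cap\{\kappa\|a-\nu\|\le2\rho\}\cap\{R\le L\}$$
has probability at least
$$\tfrac12-4t-162\rho^2-e^{-L^2/2}\ge\tfrac12-L^{-2}.$$
Write $\zeta=n(p)/\|n(p)\|$. On this event,
$$\Bigl\|\frac v{\|v\|}-\zeta\Bigr\|=\Bigl\|\frac a{\|a\|}-\frac\nu{\|\nu\|}\Bigr\|\le\frac{2\|a-\nu\|}{\|\nu\|}\le4\rho R\le4L^{-3}.\tag{13}$$

Fix $(p,g,s)$ for which the event holds for at least $(\frac12-L^{-2})N$ points $x\in X$. This also fixes $\zeta$. List these points as $x_i$ and their partners as $y_i$. The $x_i$ are distinct, the $y_i$ are distinct by Step 2, and each $v_i=y_i-x_i$ satisfies (13).

**Step 5: their lengths also agree.** The vector $\theta=\Sigma^{-1}\zeta$ satisfies $\|\theta\|_*=\langle\theta,\zeta\rangle=1$. Discard each pair for which $|\langle\theta,x_i\rangle|>L$ or $|\langle\theta,y_i\rangle|>L$. By Lemma 6(1), at least $(\frac12-55L^{-2})N$ pairs remain. For these pairs, (13) gives
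$$(1-4L^{-3})\|v_i\|\le\langle\theta,v_i\rangle\le2L,$$
so $\|v_i\|\le3L$.

Take two remaining pairs with $\|v_j\|\le\|v_i\|$. Put $r=\|v_j\|/\|v_i\|$ and $w=v_j-rv_i$. By (13),
$$\|w\|\le8L^{-3}\|v_j\|\le24L^{-2}.$$
By (1), $\langle v_j,v_i\rangle\le|v_j|^2$. Combining this with (3), we get
$$|v_j|^2=r\langle v_j,v_i\rangle+\langle v_j,w\rangle\le(r+12L^{-2})|v_j|^2.$$
Thus $1-r\le12L^{-2}$, and
$$\|v_i-v_j\|\le(1-r)\|v_i\|+\|w\|\le36L^{-1}+24L^{-2}\le40/L.$$

Finally, (3) now gives $\langle v_i,v_j\rangle\ge(1-20/L)|v_i|^2>0$ for all $i,j$. If $y_i=x_j$, then
$$\langle x_i-y_i,y_j-y_i\rangle=-\langle v_i,v_j\rangle<0,$$
contrary to non-obtuseness. So all endpoints are distinct. This proves Proposition 8, and with it Theorem 2. ∎

## 5. What remains open

Theorem 2 and [4] show that $f(d)/2^d$ lies between $1/2$ and an absolute constant smaller than $1$, for all $d\ge2$. We have not determined whether it tends to $1/2$. Our argument needs an almost perfect packing and does not reach that density. Theorem 1 determines $\lim_{\alpha\uparrow\pi/2}F(\alpha)$, but the true order of $2-F(\pi/2-\varepsilon)$ remains unknown.

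## References

[1] L. Danzer and B. Grünbaum, Über zwei Probleme bezüglich konvexer Körper von P. Erdős und von V. L. Klee, *Math. Z.* 79 (1962), 95–99.

[2] P. Erdős and Z. Füredi, The greatest angle among $n$ points in the $d$-dimensional Euclidean space, *Ann. Discrete Math.* 17 (1983), 275–283.

[3] R. G. Gallager, Low-density parity-check codes, *IRE Trans. Inform. Theory* 8 (1962), 21–28.

[4] B. Gerencsér and V. Harangi, Acute sets of exponentially optimal size, *Discrete Comput. Geom.* 62 (2019), 775–780.

[5] B. Gerencsér and V. Harangi, An improved upper bound for acute sets, arXiv:2612.04183 (2026).

[6] V. Harangi, Acute sets in Euclidean spaces, *SIAM J. Discrete Math.* 25 (2011), 1212–1229.

[7] A. Kupavskii and D. Zakharov, The right acute angles problem?, *European J. Combin.* 89 (2020), 103144.

[8] L. Lovász and S. Vempala, The geometry of logconcave functions and sampling algorithms, *Random Structures Algorithms* 30 (2007), 307–358.

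[9] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[10] D. Zakharov, Acute sets, *Discrete Comput. Geom.* 61 (2019), 212–217.
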